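\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}

\title[Directions of small rank are not asymptotic]{A short proof that directions of rank less than the Clifford index are not asymptotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Frediani and Pirola proved that an infinitesimal deformation of a curve, of rank $d$ less than the Clifford index, is a combination of Schiffer variations supported on a divisor of degree $d$, and that it is not an asymptotic direction of the Torelli map. We give a short proof of this theorem. A single dimension count provides both the divisor and a suitable quadric containing the canonical curve. The nonvanishing of the second fundamental form is then read off from an order of vanishing at one point.
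\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extrinsic geometry of the Torelli map $j:\mathcal M_g\to\mathcal A_g$, where $\mathcal A_g$ carries the Siegel metric. At a non-hyperelliptic curve $C$, the second fundamental form of $j$ attaches a quadratic form $II(Q)$ on $H^1(T_C)$ to each quadric $Q$ containing the canonical curve. These forms vanish on tangent vectors to totally geodesic subvarieties, which accounts for their role in work on the Coleman--Oort conjecture (see for instance \cite{CFG}).

Colombo, Frediani and Pirola \cite{CFP} call a nonzero $\zeta\in H^1(T_C)$ \emph{asymptotic} if all the forms $II(Q)$ vanish on it. They study such directions according to their \emph{rank}, that is, the rank of $\cup\,\zeta:H^0(K_C)\to H^1(\cO_C)$. Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{CFP}.

\begin{theorem}[Theorems \ref{support} and \ref{notasymptotic}]\label{main}
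Let $C$ be a smooth complex projective curve of genus $g\ge4$, and suppose that $\zeta\in H^1(T_C)$ has rank $d<\Cliff(C)$.
\begin{enumerate}
\item There is an effective divisor $D$ of degree $d$ such that $\zeta$ is a linear combination of (possibly higher) Schiffer variations supported on $D$.
\item The direction $\zeta$ is not asymptotic.
\end{enumerate}
\end{theorem}

The strict inequality is needed, since trigonal and bielliptic curves carry asymptotic directions of rank $1$ and $2$ respectively \cite{CFP}. Further results on trigonal and hyperelliptic curves are in \cite{La} and \cite{FFL}. For $d=1$, part (1) goes back to Griffiths \cite{Gr}. For all $d$ it is also stated, in terms of secant varieties, in Ginensky's thesis \cite[Theorem 2.1]{Gi}.

In \cite{CFP}, part (1) is deduced from the Segre--Nagata--Ghione theorem on line subbundles. Part (2) is proved by induction on $d$. The first step is a theorem on the base points of the second Gaussian map \cite[Theorem 6.1]{CF}. The inductive step combines the normal generation theorem of Green and Lazarsfeld \cite{GL} with a residue formula for $II(Q)(\zeta\odot\zeta)$, obtained through a series of integrations by parts.

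The proof below needs no induction and assumes none of these four results. It has two steps. The first is an elementary statement on extensions, Proposition \ref{key}, which contains both part (1) and the quadratic normality of $K_C(-D)$. The second is the following observation. Instead of computing the number $II(Q)(\zeta\odot\zeta)$, one can look at the quadratic differential $II(Q)(\zeta)$ along $D$. For a suitable quadric $Q$ and a point $p$ of $D$, it visibly vanishes on $D-p$ but not on $D$, and $\zeta$ cannot annihilate such a differential. Apart from standard curve theory, the only input is the expression of $II$ as a Hodge--Gaussian map \cite{CPT}, which is the starting point of \cite{CFP} as well.

The ingredients of the first step are known. Playing a line subbundle of an extension against the Clifford index is the method of \cite{GL}, also followed in \cite{CFP}. The dimension count that produces the subbundle here is the rank two case of a lemma of Paranjape and Ramanan \cite[Lemma 3.9]{PR} (see also \cite[Lemma 4.8]{LN}). The view of part (1) and of quadratic normality as two instances of one statement about ranks is found in \cite{Gi}. In the second step, our quadric is of the same kind as the one used in \cite[Section 5]{CFP}. What we add is the way of evaluating $II$ on it.

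The paper is arranged as follows. Section \ref{prelim} collects the facts we need on Schiffer variations and on the Clifford index. Section \ref{sff} recalls the formula of \cite{CPT}. Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries on Schiffer variations and the Clifford index}\label{prelim}

Throughout, $C$ is a smooth complex projective curve of genus $g\geq 4$, and we write $K=K_C$ and $T=T_C$. Effective divisors are allowed to be zero. By Serre duality we regard $\zeta\in H^1(T)$ as a linear form on $H^0(K^2)$. Its rank is then the rank of the bilinear form $(\omega,\omega')\mapsto\zeta(\omega\omega')$ on $H^0(K)$.

Let $D=\sum m_ip_i$ be an effective divisor, with the $p_i$ distinct. Take disjoint coordinate discs $(U_i,z_i)$ centred at the $p_i$, and smooth functions $\rho_i$ with compact support in $U_i$, equal to $1$ near $p_i$. The \emph{$n$-th Schiffer variation} at $p_i$ is the Dolbeault class
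\[
\xi^n_{p_i}=\Big[\frac{\db\rho_i}{z_i^n}\,\frac{\partial}{\partial z_i}\Big]\in H^1(T).
\]

\begin{definition}
A class $\zeta\in H^1(T)$ is \emph{supported on $D$} if it is a linear combination of the $\xi^n_{p_i}$ with $1\le n\le m_i$.
\end{definition}

\begin{lemma}\label{schiffer}
A class $\zeta$ is supported on $D$ if and only if it vanishes on $H^0(K^2(-D))$. In that case its rank is at most $\deg D$.
\end{lemma}

\begin{proof}
The classes supported on $D$ form the image of the coboundary $H^0(T(D)|_D)\to H^1(T)$. This is the kernel of $H^1(T)\to H^1(T(D))$, a map dual to the inclusion $H^0(K^2(-D))\subset H^0(K^2)$. For such a class, the kernel of the bilinear form contains $H^0(K(-D))$, which has codimension at most $\deg D$.
\end{proof}

By Riemann--Roch, the Clifford index of a line bundle $A$ can be written as
\begin{equation}\label{cliff}
\Cliff(A):=\deg A-2h^0(A)+2=g+1-h^0(A)-h^1(A)=2g-\deg A-2h^1(A).
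\end{equation}
Its minimum over the line bundles with $h^0(A)\ge2$ and $h^1(A)\geq2$ is $\Cliff(C)$. Every curve has a pencil of degree $\lfloor (g+3)/2\rfloor$ \cite[Chapter V, (1.1)]{ACGH}, whence the standard bound
\begin{equation}\label{bound}
\Cliff(C)\le\frac{g-1}{2}.
\end{equation}

\begin{lemma}\label{gonality}
If $0\le d<\Cliff(C)$, then $h^0(K(-F))=g-\deg F$ for every effective divisor $F$ of degree at most $d+2$.
\end{lemma}

\begin{proof}
Otherwise $A=\cO_C(F)$ has $h^0(A)\ge2$, so $\Cliff(A)\le d$. By Riemann--Roch and \eqref{bound} it also has $h^1(A)\ge g-d-1\ge2$. This contradicts $d<\Cliff(C)$.
\end{proof}

\section{The second fundamental form in Dolbeault cohomology}\label{sff}

Assume that $C$ is not hyperelliptic, as is the case when $\Cliff(C)>0$. The conormal space of the Torelli map at $[C]$ is
\[
I_2=\ker\big(\Sym^2H^0(K)\to H^0(K^2)\big),
\]
and the second fundamental form is a linear map $II:I_2\to\Sym^2H^0(K^2)$. Contracting $II(Q)$ with $\zeta\in H^1(T)$ gives a quadratic differential $II(Q)(\zeta)$, and
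\[
II(Q)(\zeta\odot\zeta)=\zeta\big(II(Q)(\zeta)\big).
\]

\begin{definition}
A class $\zeta\ne0$ is \emph{asymptotic} if $II(Q)(\zeta\odot\zeta)=0$ for all $Q\in I_2$.
\end{definition}

Let $\Theta$ be any Dolbeault representative of $\zeta$. For $\omega\in H^0(K)$, the $(0,1)$-form $\Theta\omega$ has a Hodge decomposition
\[
\Theta\omega=\gamma_\omega+\db h_\omega ,
\]
where $\gamma_\omega$ is harmonic and $h_\omega$ is a smooth function on $C$, unique up to an additive constant. In particular $\partial h_\omega$ is a smooth section of $K$ depending linearly on $\omega$.

\begin{theorem}[{\cite[Proposition--Definition 1.3 and Theorem 2.1]{CPT}}]\label{hodgegauss}
If $Q=\sum_k\omega_k\odot\omega_k'\in I_2$, then the section
\[
\sum_k\big(\omega_k\,\partial h_{\omega'_k}+\omega'_k\,\partial h_{\omega_k}\big)
\]
of $K^2$ is holomorphic, and it equals $II(Q)(\zeta)$ up to a nonzero constant factor.
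\end{theorem}

The constant plays no role, and we omit it.

\section{Directions of rank less than the Clifford index}\label{proof}

\begin{proposition}\label{key}
Let $D$ be an effective divisor, $L=K(-D)$, and $\lambda$ a linear form on $H^0(L^2)$. Let $r$ be the rank of the bilinear form $(s,t)\mapsto\lambda(st)$ on $H^0(L)$. If $\deg D+r<\Cliff(C)$, then $\lambda$ vanishes on $H^0(L^2(-B))$ for some effective divisor $B$ of degree at most $r$.
\end{proposition}

\begin{proof}
Put $d=\deg D+r$, so that $g>2d+1$ by \eqref{bound}. Since $H^0(L^2)^\vee=\Ext^1(L,\cO_C(D))$, the form $\lambda$ defines an extension
\[
0\to\cO_C(D)\to E\to L\to0,\qquad \det E=K.
\]
Its coboundary $H^0(L)\to H^1(\cO_C(D))=H^0(L)^\vee$ is the given bilinear form. Therefore
\[
h^0(E)=h^0(\cO_C(D))+h^0(L)-r\ \ge\ g+1-d .
\]

The cone of decomposable vectors in $\bigwedge^2H^0(E)$ has dimension
\[
2h^0(E)-3\ge 2g-2d-1>g,
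\]
so it contains a nonzero element of the kernel of $\bigwedge^2H^0(E)\to H^0(K)$. In other words, two linearly independent sections of $E$ are proportional at every point. They lie in a line subbundle $A\subset E$, which thus has $h^0(A)\ge2$.

As $E/A\cong K\otimes A^{-1}$, we have $h^0(A)+h^1(A)\ge h^0(E)\ge g+1-d$. By \eqref{cliff} this says that $\Cliff(A)\le d<\Cliff(C)$. Hence $h^1(A)\le1$, and \eqref{cliff} gives
\[
\deg A\ge 2g-2-d=\deg L-r .
\]

In particular $\deg A>d\geq\deg D$, so $A$ is not contained in $\cO_C(D)$, and the composite $A\to E\to L$ is nonzero. It identifies $A$ with $L(-B)$, where $B$ is effective of degree at most $r$. The inclusion $L(-B)\subset L$ then lifts to $E$, so the extension splits when pulled back to $L(-B)$. The class of this pullback in $\Ext^1(L(-B),\cO_C(D))=H^0(L^2(-B))^\vee$ is the restriction of $\lambda$, which is therefore zero.
\end{proof}

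We use the two extreme cases, $D=0$ and $r=0$.

\begin{theorem}\label{support}
A class $\zeta\in H^1(T)$ of rank $d<\Cliff(C)$ is supported on an effective divisor of degree $d$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} with $L=K$ and $\lambda=\zeta$. By Lemma \ref{schiffer}, $\zeta$ is supported on the resulting divisor $B$, and $d\le\deg B\le d$.
\end{proof}

\begin{corollary}\label{normal}
If $D$ is effective and $\deg D<\Cliff(C)$, the multiplication map $\Sym^2H^0(K(-D))\to H^0(K^2(-2D))$ is surjective.
\end{corollary}

\begin{proof}
A linear form vanishing on the image has $r=0$, so it is zero by Proposition \ref{key}.
\end{proof}

\begin{theorem}\label{notasymptotic}
A class $\zeta\in H^1(T)$ of rank $d<\Cliff(C)$ is not asymptotic.
\end{theorem}

\begin{proof}
We may assume $\zeta\neq0$. By Theorem \ref{support}, $\zeta$ is supported on a divisor $D=\sum m_ip_i$ of degree $d$, and $D\ne0$. Write $\zeta=\sum_i\sum_{n\le m_i} b_{i,n}\xi^n_{p_i}$ and set
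\[
Y=\sum_i\sum_{n\le m_i} b_{i,n}\,\frac{\rho_i}{z_i^n}\,\frac{\partial}{\partial z_i}.
\]
This vector field is smooth outside $\Supp D$ and meromorphic near $\Supp D$, with poles bounded by $D$. We represent $\zeta$ by $\Theta=\db Y$, extended by zero across $\Supp D$.

Fix a point $p$ of $D$, of multiplicity $m\geq1$. As $\zeta$ has rank $d$, it is not supported on $D-p$ (Lemma \ref{schiffer}). Hence $Y$ has a pole of order exactly $m$ at $p$. Moreover $\zeta$ is not identically zero on $H^0(K^2(-D+p))$, while it vanishes on the subspace $H^0(K^2(-D))$, of codimension at most one. So
\begin{equation}\label{detect}
\zeta(q)\ne0\quad\text{for all}\quad q\in H^0(K^2(-D+p))\setminus H^0(K^2(-D)).
\end{equation}

By Lemma \ref{gonality}, applied to $D-p$, $D$, $D+p$ and $D+2p$, there are forms
\[
\alpha\in H^0(K(-D-p)),\qquad\beta\in H^0(K(-D+p))
\]
vanishing at $p$ to order exactly $m+1$ and $m-1$ respectively. Their product lies in $H^0(K^2(-2D))$. By Corollary \ref{normal} we can write $\alpha\beta=\sum_k\omega_k\omega'_k$ with $\omega_k,\omega'_k\in H^0(K(-D))$. Then
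\[
Q=\alpha\odot\beta-\sum_k\omega_k\odot\omega'_k\in I_2,
\]
and by Theorem \ref{hodgegauss} the holomorphic quadratic differential $q=II(Q)(\zeta)$ is
\[
q=\beta\,\partial h_\alpha+\Big[\alpha\,\partial h_\beta-\sum_k\big(\omega_k\,\partial h_{\omega'_k}+\omega'_k\,\partial h_{\omega_k}\big)\Big].
\]

Each term in the bracket has a factor in $H^0(K(-D))$, so the bracket is a smooth section of $K^2(-D)$. As for the first term, the contraction $\alpha(Y)$ is a smooth function on $C$, because $\alpha$ vanishes on $D$, and $\db(\alpha(Y))=\Theta\alpha$. We may therefore take $h_\alpha=\alpha(Y)$. Near $p$ this function is holomorphic with a zero of order $(m+1)-m=1$, so $\partial h_\alpha(p)\ne0$.

Viewed as smooth sections of $K^2(-D+p)$, the first term is thus nonzero at $p$ and the bracket is zero at $p$. Since $q$ is holomorphic, it follows that $q\in H^0(K^2(-D+p))\setminus H^0(K^2(-D))$. By \eqref{detect},
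\[
II(Q)(\zeta\odot\zeta)=\zeta(q)\neq0 .\qedhere
\]
\end{proof}

\end{document}
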